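\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\rb}[1]{\underline{#1}}
\newcommand{\job}[1]{\llbracket #1\rrbracket}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\tox}{\to_{\mathtt{x}}}
\newcommand{\towh}{\to_{wh}}
\newcommand{\en}{\mathsf{end}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\clo}{\mathsf{clo}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\sites}{\mathsf{sites}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\tasks}{\mathsf{tasks}}
\newcommand{\front}{\mathsf{front}}
\newcommand{\itm}{\mathsf{item}}

\begin{document}
\title{A Diamond Machine with Square-Root Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Accattoli and Barenbaum's external abstract machine implements a diamond strategy for the strong $\lambda$-calculus, but it can take exponential time. For a term of size $n$ that normalizes in $k$ leftmost steps, the best bound known for any machine is bilinear, that is, $O((k+1)n)$.

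We give a diamond machine that implements the same strategy step by step and normalizes in time $O(n+k\sqrt n)$, whatever the scheduling. Leftmost and fair evaluation cost $O(\sqrt n)$ per step in the worst case, even when they diverge. The exponent $1/2$ is optimal under the NFA Acceptance hypothesis, and for on-line evaluation it is optimal if and only if the OMv conjecture holds. We also prove, with no hypothesis, that $k^2$ transitions are necessary and sufficient, up to logarithmic factors, to reproduce arbitrary unfinished evaluations of length $k$.
\end{abstract}

\section{Introduction}

An abstract machine breaks the $\beta$-steps of a strategy into elementary operations. What it adds to those steps is measured in terms of two parameters:
\begin{enumerate}
\item \emph{Size}: the number $n$ of constructors of the initial term;
\item \emph{Length}: the number $k$ of $\beta$-steps taken by the strategy.
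\end{enumerate}
For strong evaluation, which goes under abstractions and into arguments, the best known machines are \emph{bilinear}: their cost is $O((k+1)n)$.

\paragraph{The Cost of Jumping.}
Accattoli and Barenbaum \cite{AB23} study the \emph{external strategy}, which relaxes leftmost evaluation by letting the arguments of a variable be evaluated in any interleaving. Their machine, the EXAM, keeps a pool of jobs and jumps between them. Their main result is that it is diamond, up to a reordering of its environment, and that it implements the whole strategy with one $\beta$-transition per $\beta$-step. They give no bound on its cost. Its final state contains the normal form written out in full, so that cost can be exponential in $k$.

\paragraph{Skipping Search.}
Sharing removes the exponential, but it leaves the factor $n$: after a $\beta$-step, a machine still copies or visits a function body, most of which may contain no redex. We show how to \emph{skip} such code. A job describes a possibly exponential sequence of redexes by a list of intervals of the initial term. Each environment summarizes, in $O(\sqrt n)$ words, the places where its entries give rise to redexes. Each entry also stores a shortcut to its own first redex.

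\paragraph{The Machine and Its Bounds.}
The outcome is the \emph{SKipping Abstract Machine} (SKAM). It is diamond and it implements the external strategy in the sense of \cite{AB23}. On a random access machine (RAM), it is initialized in time $O(n)$ and each transition takes time $O(\sqrt n)$. Theorem~\ref{thm:main} collects three bounds.
\begin{enumerate}
\item If the term normalizes in $k$ steps, then \emph{every} run has at most $3k$ transitions, and so it takes time $O(n+k\sqrt n)$.
\item Leftmost and fair evaluation need at most four transitions for each $\beta$-step, whether or not they terminate.
\item Every external evaluation of length $k$ is reproduced by $O(k^2\log n)$ transitions.
\end{enumerate}

\paragraph{Lower Bounds.}
The ideal statement would be that every external evaluation can be implemented in time $O(n+k)$. It is false. There is a fixed term on which any machine needs $\Omega(k^2/\log k)$ transitions for some evaluations, provided that a transition has only polynomially many choices (Theorem~\ref{thm:quadratic}).

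For normalization the obstacle is Boolean matrix-vector multiplication. A normalizer running in time $O(n+kn^{1/2-\varepsilon})$ would refute the NFA Acceptance hypothesis, whatever its strategy and its output format (Theorem~\ref{thm:nfa}). When terms are evaluated on-line against a fixed library, the exponent $1/2$ can be lowered \emph{exactly} when the OMv conjecture fails (Theorem~\ref{thm:omv}).

\paragraph{Shared Results.}
Every efficient machine returns its result in a shared form. Ours is built from closures, and can be expanded in polynomial time into a directed acyclic graph (dag). Such a format is needed in order to beat the bilinear bound. Consider
\[(\lambda g.\,g(g(\cdots(g\,z))))\ (\lambda x.\,z(z(\cdots(z\,x))))\]
with $m$ applications in each body. It has size $O(m)$ and normalizes in $m+1$ steps, but its normal form has more than $m^2$ distinct sub-terms.

\paragraph{Related Work.}
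Accattoli and Dal Lago \cite{ADL16} proved that leftmost evaluation has polynomial overhead. Accattoli's Useful MAM \cite{Acc16} follows it step by step, at a cost quadratic in $k$ and linear in $n$. Accattoli et al.\ \cite{ACS21} reach the bilinear bound for strong call-by-value. The closest result is the RKNL machine of Biernacka et al.\ \cite{BCD}, which computes the result of leftmost evaluation in a bilinear number of transitions. It is deterministic and works by need, so it does not go through every intermediate term, and on some terms it takes far fewer than $k$ steps. Our improvement concerns the worst case as a function of $n$ and $k$. The only sub-linear dependency on $n$ that we know of is the logarithmic one of Accattoli and Barras \cite{AB17}, for weak evaluation.

Jobs, pools, and the notion of implementation come from \cite{AB23}. Strong machines with local environments go back to Cr\'egut \cite{Cre07}. Classifying entries by whether they contain or create redexes is the idea of useful sharing \cite{ADL16,Acc16}. Copies of an abstraction reuse the same bound name, as they do in \cite{BCD}. The shortcuts resemble those used to traverse grammar-compressed strings \cite{GKPS05}, and we store them in Kaplan and Tarjan's lists \cite{KT99}. Square-root decomposition, heavy/light splitting, and periodic rebuilding are standard data structure techniques.

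\paragraph{Proofs.}
The Appendix contains all the proofs, grouped by section.

\section{Sites and External Reduction}

\paragraph{Shapes.}
Terms are given by $u::=x\mid\lambda x.u\mid u\,u$. Every term has exactly one of three shapes. It is an \emph{abstraction} $\lambda x.u$, a \emph{rigid term} $x\,u_1\ldots u_m$ with $m\geq0$, or a \emph{site} $(\lambda x.u)\,u_1\ldots u_m$ with $m\geq1$. Weak head reduction contracts a site:
\[(\lambda x.u)\,u_1\ldots u_m\ \towh\ u\{x{:=}u_1\}\,u_2\ldots u_m.\]
We work with concrete bound names, and understand reduction up to $\alpha$-equivalence. Lists are concatenated by $\cdot$, the empty list is $\epsilon$, and an element is identified with its singleton list.

\paragraph{External Reduction.}
External reduction $\tox$ \cite{AB23} is the closure of the root $\beta$-rule under the contexts
\[E\ ::=\ \plug{\cdot}\,u_1\ldots u_m\ \mid\ \lambda x.E\ \mid\ x\,u_1\ldots u_i\,E\,u_{i+1}\ldots u_m.\]
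Asking that $u_1,\ldots,u_i$ be normal in the last production gives \emph{leftmost} reduction. It is deterministic, and it reaches the normal form whenever there is one.

\paragraph{The Sites of a Term.}
Set $\sites(u):=u$ if $u$ is a site, and
\[\sites(\lambda x.u):=\sites(u),\qquad \sites(x\,u_1\ldots u_m):=\sites(u_1)\cdots\sites(u_m).\]
This lists disjoint sub-term occurrences from left to right. If there are $m$ of them, then $u\plug{r_1,\ldots,r_m}$ is obtained by replacing them textually with $r_1,\ldots,r_m$. The replacement may capture variables.

\begin{lemma}[Sites]\label{l:sites}
Let $\sites(u)=r_1\cdots r_m$.
\begin{enumerate}
\item $u$ is normal if and only if $m=0$.
\item The external steps from $u$ are exactly the steps $u\tox u\plug{r_1,\ldots,r_a',\ldots,r_m}$ with $r_a\towh r_a'$. The leftmost step is the one with $a=1$.
\item For all $u_1,\ldots,u_m$, the sites of $u\plug{u_1,\ldots,u_m}$ are those of the plugged terms $u_1,\ldots,u_m$, in this order.
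\end{enumerate}
\end{lemma}

\section{Preliminaries: Abstract Machines}

\paragraph{Machines and Implementations.}
A machine has states and transitions $\leadsto$, the latter divided into \emph{$\beta$-transitions} and \emph{overhead transitions}. Each term $t$ has an initial state. Each reachable state $s$ has a \emph{read-back} $\rb s$, which is $t$ for the initial state. A \emph{run on $t$} is a finite sequence of transitions from the initial state of $t$. A state with no transition is \emph{final}.

\begin{definition}[Implementation \cite{AB23}]
A machine \emph{implements} $\tox$ if the following hold for all $t$ and $k$.
\begin{enumerate}
\item \emph{Runs to evaluations}: if a run on $t$ with $k$ $\beta$-transitions ends in $s$, then $t\tox^k\rb s$.
\item \emph{Evaluations to runs}: if $t\tox^k u$, then some run on $t$ with $k$ $\beta$-transitions ends in a state $s$ with $\rb s=_\alpha u$.
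\end{enumerate}
\end{definition}

A relation is \emph{diamond} if any two distinct successors of an element have a common successor. We use a standard consequence. If some sequence from an element terminates after $d$ steps, then every sequence from that element has at most $d$ steps.

\paragraph{Cost Model.}
Time is counted on a unit-cost RAM whose words have a number of bits logarithmic in $n$ plus the length of the run. The input is a syntax tree in which bound variables point to their binders. For a non-deterministic run, the scheduler supplies a pointer to the selected job, and its own work is not counted. We use one non-trivial data structure.

\begin{theorem}[Kaplan and Tarjan \cite{KT99}]\label{thm:kt}
There are purely functional lists on which concatenation, and insertion and removal at either end, take constant time in the worst case. In particular, these operations leave their arguments intact.
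\end{theorem}

\section{Closures and Ranges}

\paragraph{Positions.}
Fix an initial term $t$ of size $n$ whose bound names differ from each other and from the free ones. The machine never copies any part of $t$. We number its constructors $1,\ldots,n$ in preorder. The sub-term $t_p$ at position $p$ then occupies an interval $[p,\en(p)]$. A position is \emph{under $\lambda x$} if it lies in the body of the abstraction that binds $x$.

A position is a \emph{root} if it is not the left child of an application. It is a \emph{head} if it is a variable or an abstraction. Descending to the left through applications leads from a root $q$ to a head $p=\hd(q)$, and this is a bijection between roots and heads. We have $t_q=t_p\,u_1\ldots u_m$, and we call $u_1,\ldots,u_m$ the \emph{arguments of $p$}. They occupy $[\en(p)+1,\last(p)]$, where $\last(p):=\en(q)$. The head $p$ is \emph{applied} if $m\geq1$.

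\begin{definition}[Environments, ranges, closures]\label{d:data}
The following notions are defined by mutual induction.
\begin{itemize}
\item An \emph{environment} is either $\epsilon$, of rank $0$, or $e[x{\leftarrow}v]^\sigma$, of rank $\sigma\in\mathbb N$, where $v$ is a closure. An environment \emph{fits} $q$ if $q$ is under $\lambda x$ for every $x$ in its domain. In $e[x{\leftarrow}v]^\sigma$ we require that $e$ fit the position of $\lambda x$, and that $\sigma$ exceed the rank $\rk(e)$ and the ranks of all environments in $v$.
\item A \emph{range} is a triple $(i,j,e)$ such that $e$ fits every position of the possibly empty interval $[i,j]$. Its rank is $\rk(e)$. It is a \emph{segment} if $[i,j]$ is the interval occupied by a non-empty suffix of the arguments of some head.
\item A \emph{closure} is a triple $(p,e,S)$ such that $e$ fits $p$, the term $t_p$ is an abstraction or a variable outside $\dom(e)$, and the \emph{stack} $S$ is a list of segments.
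\end{itemize}
\end{definition}

\paragraph{Read-Back of Closures.}
The machine goes under abstractions without recording it, so a variable can be in scope and have no entry. Ranks provide names for such variables. For $y\notin\dom(e)$, let $y^e$ be the name $(y,\sigma)$, where $[x{\leftarrow}v]^\sigma$ is the most recent entry of $e$ such that $\lambda y$ is under $\lambda x$. If there is no such entry, or if $y$ is free in $t$, take $\sigma=0$. We identify $(y,0)$ with $y$.

If $e$ fits $q$, the term $\rb{q,e}$ is obtained from $t_q$ by textual replacement. Each $x\in\dom(e)$ becomes $\rb{e(x)}$, and every other name $y$ becomes $y^e$, also in binders. A segment $(i,j,e)$ whose arguments start at $q_1,\ldots,q_m$ stands for the terms $\rb{q_1,e},\ldots,\rb{q_m,e}$. The read-back $\rb v$ of $v=(p,e,S)$ is $\rb{p,e}$ applied to the terms of all the segments of $S$, in order.

We call $v$ an abstraction, rigid, or site closure according to the shape of $\rb v$. This depends only on the constructor at $p$ and on whether $S$ is empty.

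\paragraph{Building and Contracting Closures.}
Let $e$ fit a head $p$. Let $A$ be the segment $(\en(p)+1,\last(p),e)$ if $p$ is applied, and $\epsilon$ otherwise. Set
\[\clo(p,e):=\begin{cases}(p',e',S\cdot A)&\text{if $t_p=x\in\dom(e)$ and $e(x)=(p',e',S)$,}\\ (p,e,A)&\text{otherwise.}\end{cases}\]
For a site closure $v=(p,e,(i,j,e')\cdot S)$ with $t_p=\lambda x.u$, let
\begin{align*}
e''&:=e[x{\leftarrow}\clo(\hd(i),e')]^{\sigma}\quad\text{with }\sigma:=1+\max(\rk(e),\rk(e')),\\
S'&:=(\en(i)+1,j,e')\cdot S\ \text{ if $\en(i)<j$, and }S':=S\text{ otherwise}.
\end{align*}
The \emph{reduct} $\red(v)$ is $\clo(\hd(p+1),e'')$ with $S'$ appended to its stack.

\begin{lemma}[Closures]\label{l:closures}
The operations $\clo$ and $\red$ return closures. Moreover:
\begin{enumerate}
\item if $e$ fits a root $q$, then $\rb{\clo(\hd(q),e)}=\rb{q,e}$;
\item if $v$ is a site closure, then $\rb v\towh\rb{\red(v)}$.
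\end{enumerate}
\end{lemma}

\paragraph{Hot Positions.}
With respect to an environment $e$, a position $p$ is \emph{active} in three cases:
\begin{itemize}
\item $p$ is an applied abstraction;
\item $t_p=x\in\dom(e)$ and $e(x)$ is a site closure;
\item $t_p=x\in\dom(e)$, $e(x)$ is an abstraction closure, and $p$ is applied.
\end{itemize}
For a head that $e$ fits, this says that $\clo(p,e)$ is a site closure. A position $p$ is a \emph{link} if it is not active, $t_p=x\in\dom(e)$, and $\rb{e(x)}$ is not normal. Active positions and links are \emph{hot}. Each hot position has a reach and, if $e$ fits it, a non-empty list of sites:
\[\begin{array}{l@{\qquad}l@{\qquad}l}
p\text{ active:}&\reach_e(p):=\last(p),&\Sigma_e(p):=\rb{\clo(p,e)};\\[2pt]
p\text{ a link:}&\reach_e(p):=p,&\Sigma_e(p):=\sites(\rb{e(x)}).
\end{array}\]
All other positions have reach $0$. A range is \emph{live} if it contains a hot position. Its sites are $\Sigma(i,j,e):=\epsilon$ if it is not live. Otherwise, with $p$ its first hot position,
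\[\Sigma(i,j,e):=\Sigma_e(p)\cdot\Sigma(\reach_e(p)+1,j,e).\]

\begin{lemma}[Ranges]\label{l:ranges}
\begin{enumerate}
\item \emph{Splitting}: let $i\leq m\leq j$, and let $c$ be the maximum of $m$ and of $\reach_e$ on $[i,m]$. Then $\Sigma(i,j,e)=\Sigma(i,m,e)\cdot\Sigma(c+1,j,e)$.
\item \emph{Adequacy}: if $e$ fits a root $q$, then $\Sigma(q,\en(q),e)=\sites(\rb{q,e})$. The sites of a segment are those of the terms it stands for, in order.
\end{enumerate}
\end{lemma}

\paragraph{Tasks and Shortcuts.}
A \emph{task} is a site closure or a live range. We set $\Sigma(v):=\rb v$ for a site closure, and extend $\Sigma$ to lists of tasks by concatenation. Every task has at least one site. Let $\live$ remove from a list the ranges that are not live. For $v=(p,e,S)$, set
\[\tasks(v):=\begin{cases}v&\text{if $v$ is a site closure,}\\ \live(p+1,\en(p),e)&\text{if $v$ is an abstraction closure,}\\ \live(S)&\text{if $v$ is rigid.}\end{cases}\]
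The first site of $v$ may lie behind a long chain of links. The list $\front(v)$ is the shortcut that avoids this chain. If $\tasks(v)$ is empty or is a site closure, then $\front(v):=\tasks(v)$. If $\tasks(v)=(i,j,e')\cdot L$ and $q$ is the first hot position of $(i,j,e')$, then
\[\front(v):=\itm(q,e')\cdot\live(\reach_{e'}(q)+1,j,e')\cdot L.\]
Here $\itm(q,e'):=\clo(q,e')$ if $q$ is active, and $\itm(q,e'):=\front(e'(x))$ if $q$ is a link with $t_q=x$. The recursion is on ranks. The machine never unfolds it, because it stores $\front(v)$ with each entry $[x{\leftarrow}v]$.

\begin{lemma}[Tasks]\label{l:tasks}
We have $\Sigma(\tasks(v))=\Sigma(\front(v))=\sites(\rb v)$, and $\front(v)$ is empty or starts with a site closure. If $e$ fits a hot position $p$, then $\itm(p,e)$ starts with a site closure and $\Sigma(\itm(p,e))=\Sigma_e(p)$.
\end{lemma}

\section{The Skipping Abstract Machine}

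\paragraph{Data Structures.}
A \emph{job} $\job L$ is a non-empty list $L$ of tasks. Jobs are arranged in \emph{forests}, which play the role of the approximants of \cite{AB23}:
\[\mathbb F\ ::=\ \epsilon\ \mid\ \job L\cdot\mathbb F\ \mid\ w\plug{\mathbb F'}\cdot\mathbb F.\]
The tree $w\plug{\mathbb F'}$ represents the closure $w$ with its sites replaced by the contents of $\mathbb F'$. By convention, $\job\epsilon$ is the empty forest. A \emph{state} is a single tree $w\plug{\mathbb F}$, and its \emph{pool} is the set of job occurrences in it. The initial state is $w\plug{\job{\tasks(w)}}$ with $w:=\clo(\hd(1),\epsilon)$.

\paragraph{Transitions.}
A transition selects any job of the pool and replaces it, in place, with a forest:
\[\begin{array}{r@{\quad}l@{\quad}l}
\job v&\leadsto_\beta&w\plug{\job{\tasks(w)}}\qquad\text{with }w:=\red(v),\\[3pt]
\job{\tau\cdot L\cdot\tau'}&\leadsto_{\mathtt{cut}}&\job\tau\cdot\job L\cdot\job{\tau'},\\[3pt]
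\job{(i,j,e)}&\leadsto_{\mathtt{scan}}&\job{\itm(p,e)}\cdot\job{\live(\reach_e(p)+1,m,e)}\cdot\job{\live(c+1,j,e)}.
\end{array}\]
Here $v$ is a site closure and $\tau,\tau'$ are tasks. In a scan, $p$ is the first hot position of the range, $m:=\lfloor(p+j)/2\rfloor$, and $c$ is the maximum of $m$ and of $\reach_e$ on $[p,m]$. Cuts and scans are the overhead transitions. Exactly one rule applies to each job.

Both overhead rules serve two purposes. The first job that they produce leads quickly to the first site. Detaching the last task and halving the interval give access to all the other sites.

\paragraph{Read-Back.}
A forest reads back to a list of terms, by concatenating
\[\rb{\job L}:=\Sigma(L)\qquad\text{and}\qquad\rb{w\plug{\mathbb F}}:=\rb w\,\plug{\rb{\mathbb F}}.\]
The second clause needs $\rb{\mathbb F}$ to have one term for each site of $\rb w$. This holds in reachable states, by Proposition~\ref{p:projection} below.

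\paragraph{Diamond.}
Since environments are local and ranks are computed locally, no equivalence on states is needed.

\begin{proposition}\label{p:diamond}
The SKAM is diamond.
\end{proposition}

\begin{example}
Let $I:=\lambda y.y$ and $t:=(\lambda x.z\,x\,x)\,(z\,(I\,z))$. The occurrences of $x$ are at positions $6$ and $7$, and $v:=(11,\epsilon,(13,13,\epsilon))$ reads back to $I\,z$. The first transition creates an environment $e$ with $\front(e(x))=v$, so $6$ and $7$ are links. Let $w_0:=(2,\epsilon,(8,13,\epsilon))$, $w_1:=(5,e,(6,7,e))$, and $w_2:=(13,\epsilon,\epsilon)$. One possible run is
\begin{align*}
w_0\plug{\job{w_0}}&\leadsto_\beta w_0\plug{w_1\plug{\job{(6,7,e)}}}\leadsto_{\mathtt{scan}}w_0\plug{w_1\plug{\job v\cdot\job{(7,7,e)}}}\\
&\leadsto_{\mathtt{scan}}w_0\plug{w_1\plug{\job v\cdot\job v}}\leadsto_\beta w_0\plug{w_1\plug{\job v\cdot w_2\plug\epsilon}}.
\end{align*}
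The last state reads back to $z\,(z\,(I\,z))\,(z\,z)$. Only the second copy of the redex has been contracted.
\end{example}

\section{Runs to Evaluations}

The jobs of a state partition the sites of its read-back. Overhead transitions refine the partition, and a $\beta$-transition contracts a site that has been isolated.

\begin{proposition}[Projection]\label{p:projection}
The initial state reads back to $t$. Let $s$ be a reachable state with jobs $\job{L_1},\ldots,\job{L_\pi}$, from left to right. Then $\rb s$ is defined, and:
\begin{enumerate}
\item \emph{Partition}: $\sites(\rb s)=\Sigma(L_1)\cdots\Sigma(L_\pi)$.
\item \emph{Final states}: $s$ is final if and only if $\rb s$ is normal.
\item \emph{Overhead transparency}: an overhead transition from $s$ preserves $\rb s$.
\item \emph{$\beta$-Projection}: if $s\leadsto_\beta s'$, then $\rb s\tox\rb{s'}$ by contracting the site of the selected job.
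\end{enumerate}
\end{proposition}

This gives the \emph{runs to evaluations} half of the implementation. Next, the overhead of a run is paid for by its $\beta$-transitions and by the jobs that it leaves pending. The size of $t$ plays no role.

\begin{proposition}[Length of runs]\label{p:length}
A run with $k$ $\beta$-transitions that ends with $\pi$ jobs has at most $3k+2\pi$ transitions.
\end{proposition}

\paragraph{Leftmost and Fair Scheduling.}
The \emph{leftmost policy} always selects the leftmost job, so its pool is a stack. The \emph{fair policy} keeps the pool in a queue and selects its first job. After an overhead transition, the first new job goes to the front and the others go to the back. After a $\beta$-transition, the new job, if any, goes to the back. Both policies take constant time per transition.

\begin{proposition}[Constant delay]\label{p:delay}
Under either policy there are never more than three consecutive overhead transitions. The leftmost policy performs leftmost evaluation. Under the fair policy, every site of every intermediate term is eventually contracted.
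\end{proposition}

\section{Evaluations to Runs}

To reflect an external step, the machine selects the job containing the relevant site until that site is isolated. A job can have exponentially many sites, but each scan either halves an interval or leads to environments of lower rank.

\begin{theorem}[Reflection]\label{thm:reflection}
For every evaluation $t\tox^k u$ there is a run on $t$ whose $\beta$-transitions project onto its steps, in order, and whose length is at most $k+k(k+1)(\log_2n+4)$.
\end{theorem}

\paragraph{The Square Is Necessary.}
A machine has \emph{polynomial branching} if there is a constant $c$ such that a state reached in $d$ transitions from a term of size $n$ has at most $(n+d)^c$ successors. Here states that differ only in the choice of fresh names are identified, and each term has one initial state. The EXAM and the SKAM have polynomial branching. So does any machine whose choice at each transition fits in a constant number of words.

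\begin{theorem}[Quadratic lower bound]\label{thm:quadratic}
There are terms $P_m$, for $m\geq2$, of size $n=\Theta(m)$ with the following property. Let a machine with polynomial branching implement $\tox$, and let $k=3h+2$ with $h\geq4$. Then there is a term $u$ with $P_m\tox^k u$ such that every run on $P_m$ whose last state reads back to $u$ has length $\Omega(k^2\log n/\log(nk))$.
\end{theorem}

Thus Theorem~\ref{thm:reflection} is optimal up to a factor $O(\log(nk))$. Taking $m=2$ shows that no such machine is bilinear on the whole external strategy.

\section{The Cost of Runs}

Apart from list operations, a transition extends at most one environment and asks a constant number of questions about hot positions. We divide $[1,n]$ into blocks of about $\sqrt n$ positions, and each environment records the largest reach in each block.

\begin{proposition}[Cost of transitions]\label{p:cost}
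The initial state can be built in time $O(n)$, and every transition can be performed in worst-case time $O(\sqrt n)$.
\end{proposition}

\begin{theorem}[Implementation with square-root overhead]\label{thm:main}
The SKAM is a diamond machine that implements $\tox$, and its reachable final states are those that read back to normal forms. Let $t$ have size $n$.
\begin{enumerate}
\item If $t$ normalizes in $k$ leftmost steps, then every run on $t$ has at most $3k$ transitions and takes time $O(n+k\sqrt n)$.
\item For every $t$, after an initialization in time $O(n)$, the leftmost and the fair policy perform each $\beta$-step in worst-case time $O(\sqrt n)$.
\item Every external evaluation of length $k$ from $t$ is reproduced by a run of $O(k^2\log n)$ transitions, each taking time $O(\sqrt n)$.
\end{enumerate}
\end{theorem}

The read-back hides no evaluation: an ordinary shared term can be extracted from any state.

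\begin{proposition}[Extraction]\label{p:extraction}
From a state $s$ reached in $d$ transitions one can compute a dag that unfolds to $\rb s$, in time polynomial in $n$ and $d$, and without performing $\beta$-steps.
\end{proposition}

\section{The Square Root Barrier}

A function with $N$ parameters can store an $N\times N$ Boolean matrix in its body, and calling it takes only $O(N)$ steps. Tracking which terms are normal across such a call amounts to a matrix-vector product. This is the source of the square root.

\paragraph{Normalization.}
The \emph{NFA Acceptance hypothesis} of Bringmann et al.\ \cite{BGKL24}, in one of the forms that they prove equivalent, is the following. Let $b,\varepsilon>0$. No randomized algorithm decides in time $O(N^{2+b-\varepsilon})$ whether a non-deterministic automaton with $N$ states and $\Theta(N^2)$ transitions accepts a binary word of length $\Theta(N^b)$.

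\begin{theorem}[Conditional optimality]\label{thm:nfa}
Let $1/2<\gamma\leq3/2$ and $\varepsilon>0$. Suppose that an algorithm is given a term of size $n$ and a number $k=\Theta(n^\gamma)$, and distinguishes in time $O(kn^{1/2-\varepsilon})$ the terms that normalize in $k$ leftmost steps from those with no normal form. Then the NFA Acceptance hypothesis is false.
\end{theorem}

Any normalizer with that running time gives such an algorithm, by running it with a clock. For $k\leq\sqrt n$, our upper bound is $O(n)$, the time needed to read the input. Under the hypothesis, $n+k\sqrt n$ thus has the right exponent for all $k=\Theta(n^\gamma)$ with $\gamma\leq3/2$.

\paragraph{An Equivalence.}
Hypotheses of this kind can fail, as those on 3SUM and APSP recently did \cite{AV26}. We therefore also prove a converse. The \emph{OMv conjecture} of Henzinger et al.\ \cite{HKNS15} concerns an algorithm that receives an $N\times N$ Boolean matrix $M$ and then $N$ vectors $b$, and must output each $Mb$ before it sees the next vector. It states that no such algorithm has total time $O(N^{3-\varepsilon})$ and error probability at most $1/3$, for any $\varepsilon>0$. By \cite[Theorem~2.4]{HKNS15}, it implies the same bound for \emph{OuMv}, where $N$ pairs $(a,b)$ arrive one by one and only the bits $a^{\mathsf T}Mb$ are required.

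A \emph{session} consists of a \emph{library} $t$ of size $n$ and a sequence of \emph{requests} $(u,k)$ with $|u|\leq n$. A request asks whether $u\,t$ normalizes within $k$ leftmost steps, and it must be answered before the next one arrives. The \emph{weight} $K$ of the session is the sum of $|u|+k$ over its requests.

\begin{theorem}[On-line evaluation and OMv]\label{thm:omv}
Sessions can be served deterministically in time $O(n+K\sqrt n)$. Moreover, the following are equivalent.
\begin{enumerate}
\item The OMv conjecture is false.
\item There is $\delta>0$ such that, for every constant $c$, sessions with $K\leq n^c$ can be served in time $O((n+K)\,n^{1/2-\delta})$ with error probability at most $1/3$.
\end{enumerate}
\end{theorem}

Evaluating a single term is a session with the one request $(I,k+1)$. Hence an unconditional version of Theorem~\ref{thm:nfa} for randomized algorithms, for any $\gamma\geq1$, would prove the OMv conjecture.

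\section{Conclusions}

A strong machine need not visit the normal parts of a term. Skipping them gives a diamond implementation of the external strategy that normalizes in time $O(n+k\sqrt n)$ under every scheduling. The two departures from linear cost have separate causes. The square root comes from matrix-vector products. The $k^2$ for unfinished evaluations comes from the number of terms that can be reached.

Two gaps remain. For a single term with $k$ much larger than $n^{3/2}$, we have no matching lower bound. For arbitrary unfinished evaluations, we determine the number of transitions up to a logarithm, but we do not show that its product with $\sqrt n$ is the optimal time.

\appendix

\section{Sites and External Reduction}

\begin{proof}[of Lemma~\ref{l:sites}]
By induction on $u$, following the three shapes.

If $u$ is a site, then it is not normal and it is its own only site. Only the first production for $E$ applies to it, and the hole must contain the head redex. This gives Points 1 and 2. Point 3 holds because $u\plug{u_1}=u_1$.

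If $u$ is an abstraction or is rigid, then its redexes lie in its body or in its arguments. Only the second or the third production applies, respectively, so its external steps are those of the body or of the arguments. The leftmost step of a rigid term is in its first non-normal argument. Plugging changes only the body or the arguments, so it preserves the shape of $u$. All three points follow from the induction hypothesis.\qed
\end{proof}

\section{Closures and Ranges}

\begin{proof}[of Lemma~\ref{l:closures}]
An environment that fits $q$ fits all of $[q,\en(q)]$. One that fits $\hd(q)$ also fits $q$, as only applications lie between the two. Hence $\clo(p,e)$ is a closure, and all its environments have rank at most $\rk(e)$. It follows that $e''$ in the definition of $\red$ meets the requirements of Definition~\ref{d:data}. It fits the root $p+1$, so $\red(v)$ is a closure.

Point 1 holds because $\rb{q,e}$ is $\rb{\hd(q),e}$ applied to the read-backs of the arguments.

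For Point 2, let $\theta_e$ be the capture-avoiding simultaneous substitution that sends $x\in\dom(e)$ to $\rb{e(x)}$ and any other $y$ to $y^e$. We claim that
\begin{equation}\label{eq:nocapture}
\rb{q,e}=_\alpha t_q\theta_e\quad\text{whenever $e$ fits $q$.}
\end{equation}
This is trivial for $e=\epsilon$. Otherwise, a binder $\lambda y$ inside $t_q$ is under the binder of the last entry of $e$. So $y\notin\dom(e)$ and $y^e=(y,\rk(e))$. By induction on the read-back, the names in $\rb{e(x)}$ carry ranks of environments occurring in $e(x)$, or rank $0$. All of these are below $\rk(e)$. The remaining free variables of $t_q$ receive names whose first component is not $y$, since names in $t$ are distinct. So the textual replacement captures nothing, which proves the claim.

Now use the notation of the definition of $\red$, and let $r_1,\ldots,r_m$ be the terms of $S'$. By Point 1,
\[\rb v=\rb{p,e}\ \ \rb{i,e'}\ \ r_1\ldots r_m\qquad\text{and}\qquad\rb{\red(v)}=\rb{p+1,e''}\ \ r_1\ldots r_m.\]
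The substitution $\theta_{e''}$ sends $x$ to $\rb{i,e'}$. It agrees with $\theta_e$ on the free variables of $t_p=\lambda x.u$, because none of them has its binder under $\lambda x$. Therefore $((\lambda x.u)\theta_e)\ \rb{i,e'}\towh u\theta_{e''}$, and we conclude by \eqref{eq:nocapture}.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:ranges}]
If $q$ is a root, then every head inside $t_q$ has its root inside $t_q$. So
\begin{equation}\label{eq:inside}
\reach_e(p)\leq\en(q)\quad\text{for all }p\in[q,\en(q)].
\end{equation}
In particular, reaches are nested: if $p<p'\leq\reach_e(p)$, then $\reach_e(p')\leq\reach_e(p)$. Indeed $p$ is then active, and \eqref{eq:inside} applies to its root.

\emph{Splitting.} If $[i,m]$ has no hot position, then $c=m$ and the claim is clear. Otherwise, let $p_1<\cdots<p_a$ be the positions up to $m$ picked by the recursion that defines $\Sigma(i,j,e)$. They are exactly those picked for $\Sigma(i,m,e)$, and their reaches increase. Any other hot position of $[i,m]$ lies in some interval $[p_b+1,\reach_e(p_b)]$. By nesting, $c=\max(m,\reach_e(p_a))$. The recursion resumes at $\reach_e(p_a)+1$, and $[\reach_e(p_a)+1,m]$ has no hot position. What remains is therefore $\Sigma(c+1,j,e)$.

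\emph{Adequacy.} By splitting and \eqref{eq:inside}, $\Sigma$ of a segment is the concatenation of $\Sigma$ over the intervals of its arguments. So it suffices to prove the claim on roots, by induction on $t_q$. Let $p=\hd(q)$. The positions in $[q,p-1]$ are applications, hence not hot. If $p$ is active, then both sides are $\rb{q,e}$, by Lemma~\ref{l:closures}.1 and because $\reach_e(p)=\en(q)$. Otherwise there are three cases.
\begin{itemize}
\item \emph{$t_p$ is an abstraction.} Then $p=q$ is not hot, and we apply the induction hypothesis to the body.
\item \emph{$t_p$ is a variable outside $\dom(e)$.} Then $p$ is not hot, and we apply the induction hypothesis to the arguments.
\item \emph{$t_p=x\in\dom(e)$.} Then $e(x)$ is rigid, or it is an abstraction closure and $p$ has no arguments. In both cases $\sites(\rb{q,e})$ is $\sites(\rb{e(x)})$ followed by the sites of the arguments. If the first list is empty, then $p$ is not hot. If not, $p$ is a link and the list is $\Sigma_e(p)$. The induction hypothesis handles the arguments.\qed
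\end{itemize}
\end{proof}

\begin{proof}[of Lemma~\ref{l:tasks}]
Removing ranges that are not live does not change $\Sigma$. So $\Sigma(\tasks(v))=\sites(\rb v)$ holds by definition for a site closure, and by Lemma~\ref{l:ranges}.2 otherwise.

The claim on $\itm(p,e)$ is immediate if $p$ is active. If $p$ is a link, it follows from the claim on $\front(e(x))$, as $\rb{e(x)}$ has at least one site. The claim on $\front(v)$ follows from the one on $\itm(q,e')$ and from the recursive equation for $\Sigma(i,j,e')$. This mutual induction is well-founded, because the environments in $e'(x)$ have rank below $\rk(e')$.\qed
\end{proof}

\section{The Skipping Abstract Machine}

\begin{proof}[of Proposition~\ref{p:diamond}]
The forest that replaces a job depends only on that job. Two distinct successors of a state therefore come from distinct job occurrences. Each occurrence is left untouched when the other is replaced, and replacing both gives the same state in either order.\qed
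\end{proof}

\section{Runs to Evaluations}

\begin{proof}[of Proposition~\ref{p:projection}]
By Lemma~\ref{l:tasks}, the tree $w\plug{\job{\tasks(w)}}$ reads back to $\rb w$. In particular, the initial state reads back to $\rb{1,\epsilon}=t$.

The two sides of a cut have the same read-back. For a scan, Lemma~\ref{l:ranges}.1 gives
\[\Sigma(i,j,e)=\Sigma(p,j,e)=\Sigma_e(p)\cdot\Sigma(\reach_e(p)+1,m,e)\cdot\Sigma(c+1,j,e),\]
which is the read-back of the right-hand side by Lemma~\ref{l:tasks}. A $\beta$-transition replaces the one-element list $\rb v$ with the one-element list $\rb{\red(v)}$. Every transition thus preserves the length of the read-back of each enclosing forest. Hence read-backs stay defined, and Point 3 holds.

By induction on a forest $\mathbb F$, using Lemma~\ref{l:sites}.3, the sites of the terms in $\rb{\mathbb F}$ are exactly the occurrences contributed by the jobs of $\mathbb F$, in order. This is Point 1. Every job has a transition and at least one site, so Point 2 follows from Lemma~\ref{l:sites}.1. Finally, a $\beta$-transition on $\job v$ replaces the corresponding site $\rb v$ of $\rb s$ with $\rb{\red(v)}$. This is an external step by Lemmas~\ref{l:closures}.2 and~\ref{l:sites}.2.\qed
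\end{proof}

\begin{proof}[of Proposition~\ref{p:length}]
Consider all the job occurrences that appear during the run. Make each job consumed by an overhead transition the parent of the jobs that this transition produces. There is always at least one of these. The inner nodes of the resulting trees correspond to the overhead transitions. There are $k+\pi$ leaves, so at most $k+\pi$ nodes have two or more children.

A node with one child is a scan, and its child $\job{\itm(p,e)}$ starts with a site closure. Either this child is a leaf, or it is cut. In the second case its own first child is a single site closure, which is a leaf because only $\leadsto_\beta$ applies to it. Assign that leaf to the scan. The scan is the nearest scan above the leaf, so the assignment is injective. Hence there are at most $2(k+\pi)$ overhead transitions.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{p:delay}]
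After an overhead transition, both policies select the first job produced. Start from any job. At most one cut isolates its first task. If that task is a range, one scan gives a job that starts with a site closure, and at most one more cut isolates this closure. Then a $\beta$-transition contracts the first site of the original job. Call this sequence a \emph{round}.

Under the leftmost policy, the contracted site is the first site of the term, by Proposition~\ref{p:projection}.1. The step is leftmost by Lemma~\ref{l:sites}.2.

Under the fair policy, a round removes the first job of the queue and leaves all new jobs at the back. So every job is served after finitely many rounds. When it is served, each of its sites is either contracted or moved to a job with strictly fewer sites. Hence each site is eventually contracted.\qed
\end{proof}

\section{Evaluations to Runs}

A list of ranges and site closures is \emph{sorted below $\sigma$} if a site closure can occur only in first position, and the ranks of the ranges are strictly increasing and smaller than $\sigma$.

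\begin{lemma}[Sortedness]\label{l:sorted}
Let $e$ be an environment that occurs in a run.
\begin{enumerate}
\item For each entry $[x{\leftarrow}v]^\sigma$ of $e$, the stack of $v$ and $\front(v)$ are sorted below $\sigma$.
\item The stack of $\clo(p,e)$ is sorted below $\rk(e)+1$, and $\itm(p,e)$ is sorted below $\rk(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\rk(e)$. Point 2 follows from Point 1, since entries of $e$ have $\sigma\leq\rk(e)$, and $\clo$ appends at most one segment, of rank $\rk(e)$.

For Point 1, we have $v=\clo(q,e')$ with $\rk(e')<\sigma$. By the induction hypothesis, the stack of $v$ is sorted below $\sigma$. So is $\tasks(v)$, which is $v$ itself, a sub-list of that stack, or at most one range with the environment of $v$. The list $\front(v)$ either equals $\tasks(v)$ or replaces its first range, of rank $\sigma_1<\sigma$. The replacement is an item, sorted below $\sigma_1$ by the induction hypothesis, followed by at most one range of rank $\sigma_1$.\qed
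\end{proof}

\begin{lemma}[Isolating a site]\label{l:isolate}
Let $\job{(i,j,e)}$ be a job of a reachable state, let $\sigma=\rk(e)$, and fix one of its sites. Repeatedly selecting the job that contains this site turns it into a job $\job v$ within $(\sigma+1)(\log_2n+2)$ overhead transitions.
\end{lemma}

\begin{proof}
By induction on $\sigma$. A scan sends the site either to the item, or to a single range with the same environment and at most half the length. So the site is in an item after at most $\log_2n+1$ scans. If it is the first task of the item, at most one cut remains.

Otherwise, by Lemma~\ref{l:sorted}, it lies in a range of rank $\sigma'<\sigma$ that is followed by at most $\sigma-\sigma'-1$ tasks. Each cut detaches the last task, so at most $\sigma-\sigma'$ cuts isolate that range. By the induction hypothesis, the total is at most
\[(\log_2n+1)+(\sigma-\sigma')+(\sigma'+1)(\log_2n+2)\leq(\sigma+1)(\log_2n+2),\]
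as required.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:reflection}]
Each step of the evaluation contracts a site, which belongs to a job by Proposition~\ref{p:projection}.1. Select the job containing that site until the site is isolated, and then perform the $\beta$-transition. This terminates, because cuts shorten lists and by Lemma~\ref{l:isolate}. The run projects onto the evaluation by Proposition~\ref{p:projection}. A $\beta$-transition raises the largest rank by at most one, so all ranks are at most $k$.

Consider the trees of the proof of Proposition~\ref{p:length}. Each has a root $\job{\tasks(w)}$, where $w$ is the initial closure or a reduct. By construction, every overhead transition lies on the path from a root to one of the $k$ contracted sites. Such a path starts with some \emph{top cuts}, which isolate one task of $\tasks(w)$. By Lemma~\ref{l:isolate}, the rest of the path has at most $(k+1)(\log_2n+2)$ transitions.

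It remains to count top cuts. They occur only when $w$ is rigid and has at least two segments, and there are no more of them than segments. The initial closure has at most one segment. Any other such $w$ ends a maximal chain $v_0,v_1,\ldots,v_h=w$ with $h\geq1$, in which $v_{a+1}=\red(v_a)$ and each $\beta$-transition after the first acts on the job produced by the previous one.

The closure $v_0$ is the initial one or the first task of an item. In either case it has the form $\clo(p,e)$, since all entries of environments have this form. By Lemma~\ref{l:sorted}, $v_0$ has at most $k+1$ segments, and each application of $\red$ adds at most $k+1$. So $w$ has at most $2h(k+1)$ segments. Distinct chains use distinct $\beta$-transitions, hence there are at most $2k(k+1)$ top cuts. Adding the $k$ $\beta$-transitions gives the bound.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:quadratic}]
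Define, with $m$ arguments in each dotted list,
\begin{align*}
W&:=\lambda f.\lambda x.\,z\,x\,(f\,f\,(z\,x\ldots x)),&T_0&:=I\,z,\\
P_m&:=W\,W\,T_0,&T_{i+1}&:=z\,T_i\ldots T_i.
\end{align*}
Then $W\,W\,T_i\towh^2 z\,T_i\,(W\,W\,T_{i+1})$. Hence $2h+2$ external steps lead from $P_m$ to
\[z\,T_0\,(z\,T_1\,(\cdots(z\,T_h\,(W\,W\,T_{h+1})))).\]
The displayed occurrence of $T_h$ contributes $m^h$ sites $I\,z$. Any $h$ of them can be contracted by $h$ more external steps, and different choices give terms that are not $\alpha$-equivalent. Since $h\leq m^{h/2}$ for $h\geq4$, the number of terms reached in $k$ steps is at least
\[\binom{m^h}{h}\geq(m^h/h)^h\geq m^{h^2/2}.\]
Let $d$ be least such that all these terms are read-backs of runs of length at most $d$. There are at most $(d+1)(n+d)^{cd}$ such runs. Therefore $d\log(n+d)=\Omega(k^2\log n)$. Either $d\geq k^2\log n$, or $\log(n+d)=O(\log(nk))$. The bound follows in both cases.\qed
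\end{proof}

\section{The Cost of Runs}

\begin{proof}[of Proposition~\ref{p:cost}]
Let $B:=\lceil\sqrt n\,\rceil$, and divide $[1,n]$ into at most $B$ consecutive blocks of at most $B$ positions.

\emph{Static tables.} We tabulate $\en$, $\hd$, $\last$, and the applied heads. For each bound variable $x$ we list the blocks in which it occurs. For each such block we record three maxima over the occurrences $p$ of $x$ in it: that of $p$, that of $\last(p)$, and that of $\last(p)$ over the applied occurrences ($0$ if there are none). These lists have total size $O(n)$, and one left-to-right pass builds them.

\emph{Look-up.} An environment has a directory with one pointer per block, each leading to a page of $B$ cells. The cell at the position of $\lambda x$ holds $e(x)$ and $\front(e(x))$ if $x\in\dom(e)$. An extension copies the directory and one page, in time $O(B)$, and a look-up takes constant time. By Lemma~\ref{l:tasks}, $\rb{e(x)}$ is normal exactly when $\front(e(x))$ is empty. So $\reach_e(p)$ is computed in constant time for any $p$.

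\emph{Summaries.} An environment also has an array with the maximum of $\reach_e$ on each block. For $\epsilon$ it is built in time $O(n)$. Adding $[x{\leftarrow}v]$ changes the reach only at occurrences of $x$, where it was $0$. We copy the array and, for each block in the list of $x$, raise its value to
\begin{itemize}
\item the first recorded maximum, if $\rb v$ is not normal;
\item the second, if $v$ is a site closure;
\item the third, if $v$ is an abstraction closure.
\end{itemize}
All the clauses that apply are used, and a value is never lowered. Since $p\leq\last(p)$, this gives the new maximum. The time is $O(B)$.

\emph{Queries.} To compute the maximum of $\reach_e$ on an interval, inspect its at most two incomplete blocks position by position, and read the summary for the others. To find its first hot position, do the same and also inspect the first complete block with a non-zero summary. Both take time $O(B)$, and so does testing whether a range is live.

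\emph{Lists.} Lists of tasks are those of Theorem~\ref{thm:kt}. A stack $S$ is a pair of such lists. One holds $S$, with each segment flagged as live or not, and the other holds $\live(S)$. Creating a segment costs one liveness test. Concatenating two stacks, removing the first segment, and obtaining $\live(S)$ take constant time.

With these representations, $\clo$, $\tasks$, and $\itm$ take time $O(B)$. So does $\front$, which calls $\itm$ at most once, and $\itm$ only reads a stored front. Then $\red$ takes time $O(B)$, including the computation of the front of the new entry. A transition makes a constant number of these calls, queries, and list operations. Forests are mutable doubly linked lists, so the selected job is replaced in constant time.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The first sentence follows from Propositions~\ref{p:diamond} and~\ref{p:projection} and Theorem~\ref{thm:reflection}.

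For Point 1, the leftmost policy reaches a final state after $k$ $\beta$-transitions, by Propositions~\ref{p:delay} and~\ref{p:projection}.2. This run has at most $3k$ transitions, by Proposition~\ref{p:length} with $\pi=0$. As the machine is diamond, no run on $t$ is longer.

Point 2 follows from Proposition~\ref{p:delay}, and Point 3 from Theorem~\ref{thm:reflection}. The time bounds come from Proposition~\ref{p:cost}.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{p:extraction}]
There are at most $d+1$ environments. Taking them in order of rank, build a node for $\rb{q,e}$ whenever $e$ fits $q$. An occurrence of $x\in\dom(e)$ points to the node of $\rb{e(x)}$, which has the form $\rb{i,e'}$ by Lemma~\ref{l:closures}.1. By Lemma~\ref{l:sorted}, items have $O(d+1)$ tasks, and $\clo$ and $\red$ contribute at most $d+1$ segments each. So all stacks and jobs have polynomial length, and we can add nodes for $\rb w$ for each tree $w\plug{\mathbb F}$ in the state.

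Compute the number of sites of every node, bottom-up. These numbers have polynomially many bits. They give the length of $\Sigma(L)$ for every job, by following the definition of $\Sigma$. Hence, for each tree that is an element of $\mathbb F$ in some $w\plug{\mathbb F}$, they give the index of the site of $\rb w$ that it replaces, and the path from the node of $\rb w$ to that site. There are at most $d$ such paths. For each $w$, copy the tree formed by its paths, and redirect the end of each path to the replacing term, innermost trees first.\qed
\end{proof}

\section{The Square Root Barrier}

Let $\Omega:=(\lambda x.xx)(\lambda x.xx)$, and let $z$ be a free variable. \emph{Signals} are the terms $X::=\Omega\mid z\,X_1\ldots X_m$, with $m\geq0$. The \emph{bit} of a signal is $1$ if it contains $\Omega$, and $0$ otherwise. A signal of bit $0$ is normal. A signal of bit $1$ has redexes and reduces only to itself, so it has no normal form.

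For $a\in\{0,1\}^N$, let $R_a:=z\,y_1\ldots y_N$, where $y_j$ is $x_j$ if $a_j=1$ and $z$ otherwise. For a matrix $M$ with rows $M[1],\ldots,M[N]$, let
\[G_M:=\lambda f.\lambda x_1\ldots\lambda x_N.\,f\,R_{M[1]}\ldots R_{M[N]},\qquad H_a:=\lambda x_1\ldots\lambda x_N.\,R_a.\]
Their sizes are $\Theta(N^2)$ and $\Theta(N)$. Let $X_1,\ldots,X_N$ be signals whose bits form the vector $b$. For every term $u$ we have
\begin{equation}\label{eq:gadget}
G_M\,u\,X_1\ldots X_N\towh^{N+1}u\,X_1'\ldots X_N',\qquad H_a\,X_1\ldots X_N\towh^N X,
\end{equation}
where the $X_i'$ are signals with bits $Mb$, and $X$ is a signal with bit $a^{\mathsf T}b$. Products are Boolean.

\begin{proof}[of Theorem~\ref{thm:nfa}]
Take an automaton with $N$ states and a binary word $c_1\ldots c_\ell$ with $\ell=\Theta(N^{2\gamma-1})$. Let $M_c$ have a $1$ in row $i$ and column $j$ when the letter $c$ can lead from state $j$ to state $i$. Let $a$ be the vector of accepting states. Let $X_j$ be $\Omega$ if $j$ is the initial state, and $z$ otherwise. Consider
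\[(\lambda g_0.\lambda g_1.\,g_{c_1}(g_{c_2}(\cdots(g_{c_\ell}\,H_a))))\ G_{M_0}\ G_{M_1}\ X_1\ldots X_N.\]
Since $\gamma\leq3/2$, this term has size $n=\Theta(N^2)$, and it is built in time $O(N^2)$. By \eqref{eq:gadget}, it reduces to a signal in $k=2+\ell(N+1)+N=\Theta(n^\gamma)$ weak head steps. The bit of that signal is $1$ exactly when the word is accepted.

So the term normalizes in $k$ leftmost steps if the word is rejected, and it has no normal form otherwise. The algorithm then decides acceptance in time $O(N^2+\ell N^{2-2\varepsilon})$. This contradicts the hypothesis for the exponent $2\gamma-1>0$.\qed
\end{proof}

For Theorem~\ref{thm:omv} we use the leftmost policy, and we take $m:=j$ in scans. The proofs of Propositions~\ref{p:projection} and~\ref{p:delay} hold for any $m\in[p,j]$. The third job of a scan is now always empty, so $c$ is not needed. Each transition then takes constant time plus a constant number of \emph{environment operations}: extensions, look-ups, and searches for the first hot position from a given one.

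\begin{lemma}[Faster environments]\label{l:faster}
If the OMv conjecture is false, then there is $\eta>0$ with the following property. On a term of size $n$, any $K$ environment operations can be performed on-line in time $O((n+K)\,n^{1/2-\eta}\log Q)$, including initialization, with error probability at most $1/Q$. Here $Q\geq n+K+1$ is any given number.
\end{lemma}

\begin{proof}
Suppose that OMv is solved in time $O(N^{3-\varepsilon})$, with $0<\varepsilon\leq1$. Let $\eta:=\varepsilon/8$, $B:=\lceil n^{1/2-\eta}\rceil$, and $N:=2\lceil n/B\rceil$. Divide the positions into blocks of size $B$. A bound variable is \emph{heavy} if it has more than $B$ occurrences, and \emph{light} otherwise. There are at most $N/2$ blocks and at most $N/2$ heavy variables. Note that an occurrence of $x\in\dom(e)$ is hot exactly when $\rb{e(x)}$ is not normal, or when $e(x)$ is an abstraction closure and the occurrence is applied.

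\emph{Light variables.} Each environment keeps two balanced search trees, made persistent by path copying. One holds its entries with their fronts. The other holds the applied abstractions and the hot occurrences of light variables. An extension updates them in time $O(B\log Q)$, and a look-up takes time $O(\log Q)$. We also keep, once and for all, sorted arrays of the occurrences and of the applied occurrences of each variable.

\emph{Heavy variables.} Let $M$ be the matrix, padded to $N\times N$, with one row per block and two columns per heavy variable $x$. The first column tells whether $x$ occurs in the block, and the second whether it occurs there applied. The vector $b_e$ tells, in the corresponding coordinates, whether $\rb{e(x)}$ is not normal and whether it is an abstraction. Both bits are $0$ if $x\notin\dom(e)$. Then $Mb_e$ flags exactly the blocks with a hot occurrence of a heavy variable.

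\emph{Marks.} Environments form a tree under extension. We compute $Mb_e$ only for \emph{marked} environments, and store with each of them a table giving the next flagged block after every block. The root $\epsilon$ is marked. When a new environment has no marked ancestor at distance less than $2B$, we mark its ancestor at distance $B$.

Charge this mark to the new environment and to its $B-1$ nearest ancestors. None of them has been charged before. Otherwise it would have a marked ancestor within distance $B$, and the new environment would have one within distance $2B-1$. So there are at most $1+K/B$ marks.

\emph{Searches.} To find the first hot position from $i$ on, with respect to $e$, walk up to the nearest marked ancestor $\bar e$, possibly $e$ itself. Take the least of the following candidates:
\begin{itemize}
\item the first position from $i$ on in the second search tree of $e$;
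\item for each of the fewer than $2B$ entries added since $\bar e$, the first hot occurrence of its variable from $i$ on, found by binary search;
\item the hot positions from $i$ on in the block of $i$ and in the next block flagged for $\bar e$, found by look-ups.
\end{itemize}
All candidates are hot. The first group accounts for abstractions and light variables, the second for heavy variables outside $\dom(\bar e)$, and the third for those in $\dom(\bar e)$. So the answer is correct. The time is $O(B\log Q)$.

\emph{Products.} We restart the OMv algorithm after every $N$ vectors. This makes $O(1+K/n)$ executions, each costing $O(N^{3-\varepsilon})=O(n^{3/2-\eta})$. Building the vectors and the tables costs $O((1+K/B)N\log Q)$, which is within the bound since $2\eta\leq1/2-\eta$. The matrix has $O(n^{1+2\eta})$ entries, which is also within the bound.

We run $O(\log Q)$ independent copies and take majorities, so that each product of a fixed sequence is wrong with probability at most $1/Q^2$. Until the first error, the vectors submitted are those of the error-free computation, which do not depend on the random choices. A union bound concludes.\qed
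\end{proof}

\begin{proof}[of Theorem~\ref{thm:omv}]
To answer $(u,k)$, run the leftmost policy on $u\,t$ for at most $k$ $\beta$-transitions, and check whether the state is final. This takes $O(k+1)$ environment operations.

In $u\,t$, a variable bound in $t$ occurs only in $t$, and likewise for $u$. Moreover, the position of $t$ is a root, so the static tables of $t$ do not depend on $u$, up to an offset. We therefore keep one data structure for the positions of $t$ throughout the session, and build a fresh one for the other positions at each request. An extension or a look-up concerns one of the two, and a search is split between them.

With the structure of Proposition~\ref{p:cost}, the total time is $O(n+K\sqrt n)$.

\emph{1 implies 2.} Use the structure of Lemma~\ref{l:faster}, with $Q$ a large enough polynomial in $n$. Since $|u|\leq n$ for every request, the total time is $O((n+K)\,n^{1/2-\eta}\log n)$. The error probability is at most $(K+1)/Q\leq1/3$. Take $\delta:=\eta/2$.

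\emph{2 implies 1.} Given an instance of OuMv with matrix $M$, take the library $G_M$, of size $n=\Theta(N^2)$. For a pair $(a,b)$, let $X_j$ be $\Omega$ if $b_j=1$ and $z$ otherwise, and submit
\[(\lambda g.\,g\,H_a\,X_1\ldots X_N,\ \ 2N+2).\]
By \eqref{eq:gadget}, the answer is positive exactly when $a^{\mathsf T}Mb=0$. Each request has size $O(N)$, which is at most $n$ for large $N$, and the $N$ requests have weight $K=O(N^2)$. So OuMv is solved in time $O(N^2+N^{3-2\delta})$, and the OMv conjecture is false.\qed
\end{proof}

\end{document}
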